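\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\supp}{supp}

\title[Generalized Hopf bifurcations: a short proof]{Generalized Hopf bifurcations: a short proof by deforming the basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37G35, 37B35; Secondary: 55P55, 57K30}
\keywords{Attractor, Generalized Hopf Bifurcation, Shape, Topological Spine}

\begin{document}

\begin{abstract}
Barge and S\'anchez-Gabites recently computed the \v{C}ech cohomology of the attractors expelled by a compactum $K$ in a generalized Hopf bifurcation. They also proved that in an orientable $3$-manifold the compacta that admit such a bifurcation are exactly the topological spines. We deduce both theorems from one elementary fact: the complement of $K$ in its completed basin of attraction can be deformed into a compact set. The deformation is given by an explicit formula. The argument works in any topological manifold and yields the Borsuk shape of the expelled attractors as well as their cohomology.
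\end{abstract}

\maketitle

\section{Introduction}

When an attracting fixed point of a planar system turns into a repelling one as a parameter varies, a small attracting invariant circle is typically born around it. This is the classical Hopf bifurcation. Seibert and Florio \cite{SF} isolated its topological content. One is given a continuous family of embeddings $f_\lambda$ of a boundaryless manifold $M$ and a compactum $K$ which is an attractor of $f_0$ and a repeller of $f_\lambda$ for $\lambda>0$. For small $\lambda>0$ an attractor $A_\lambda$ then appears near $K$, and one would like to know two things:
\begin{enumerate}
\item How is the topology of $A_\lambda$ determined by $K$?
\item Which compacta $K\subseteq M$ can bifurcate in this way?
\end{enumerate}

For flows, Sanjurjo \cite{Sanjurjo} found the shape of $A_\lambda$ when $K$ is an equilibrium or a periodic orbit. For homeomorphisms, Barge and Sanjurjo \cite{BSj} found it when $K$ is a topological spine of a manifold with a certain rigidity property. The general answers are due to Barge and S\'anchez-Gabites \cite{BSG}. Let $\hat{\mathcal A}$ be the completed basin of attraction of $K$ for $f_0$. Their answer to (1) is that, for $M$ smooth or triangulable,
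\[
\check H^*(A_\lambda)\cong H^*(\hat{\mathcal A}\setminus K),
\]
and that these groups and $\check H^*(K)$ are finitely generated \cite[Theorems 5.2 and 5.3]{BSG}. Their answer to (2), when $M$ is an orientable $3$-manifold, is that $K$ admits a bifurcation if and only if it is a topological spine \cite[Corollary 6.4 and Theorem 6.9]{BSG}.

The proof of the first result in \cite{BSG} applies the Edwards--Kirby theorem \cite{EK} infinitely many times to show that the completed basin does not change with $\lambda$. It then uses a comparison theorem of Ruiz del Portal and S\'anchez-Gabites \cite{RS}, Alexander duality, and a transfer argument in the nonorientable case. The proof of the second builds on the first. It constructs neighbourhoods of $K$ with incompressible boundary and appeals to the Kneser--Haken finiteness theorem and to Haken's lemma on parallel surfaces. We know of no other proofs.

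Here we show directly that $\hat{\mathcal A}\setminus K$ can be deformed into a compact subset of itself. We make the parameter depend on the point by means of a cutoff function. This produces a map $\phi$ that agrees with $f_0$ or $f_0^{-1}$ near one end of $\hat{\mathcal A}\setminus K$ but has a barrier that its orbits cannot cross. To move a point we send it towards that end with the unperturbed dynamics and bring it back with $\phi$ for the same number of steps, so that it is caught behind the barrier. The answer to (1) then follows in a few lines, with none of the tools listed above and no assumption on $M$. The deformation also shows that the fundamental groups of $\hat{\mathcal A}\setminus K$ are finitely generated, which cohomology cannot detect. This lets us replace the surgery on neighbourhoods in (2) by Stallings' fibration theorem.

Several ingredients have precedents. The completed basin is from \cite{BSG}, as is the idea of playing $f_0$ against $f_\lambda^{-1}$, used there for $\check H^*(K)$. The formula in Lemma~\ref{lem:limit} is the usual limit of conjugated iterates, familiar from Sternberg's linearization theorem and from wave operators \cite{Nelson}. Lemma~\ref{lem:criterion} is a variant of results of Gobbino \cite{Gobbino} and of Mor\'on and Ruiz del Portal \cite{MR}; see also \cite{SG}. Compact manifolds with a finitely dominated infinite cyclic cover are the \emph{bands} of Siebenmann \cite{HR}. The new step is Proposition~\ref{prop:deform}.

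Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:deform} constructs the deformation. Question (1) is answered in Section~\ref{sec:shape} and question (2) in Section~\ref{sec:three}. No result of \cite{BSG} is used.

\section{Hopf bifurcations and the completed basin of attraction}\label{sec:setup}

Throughout, $M$ is a metrizable topological manifold without boundary. An embedding of $M$ is a continuous injection $e:M\to M$; it is open by invariance of domain. A compactum $K$ is an \emph{attractor} of $e$ if $K=\bigcap_{j\ge0}e^j(P)$ for a compact set $P$ with $e(P)\subseteq\inte P$, called a \emph{trapping region}. It is a \emph{repeller} if $K=\bigcap_{j\ge0}e^{-j}(N)$ for a compact set $N$ with $N\subseteq e(\inte N)$, called a \emph{repelling neighbourhood}. In both cases $e(K)=K$. The sets $e^{-j}(N)$ are again repelling neighbourhoods, so there are arbitrarily small ones. The \emph{basin of repulsion} is the increasing union $R=\bigcup_{j\ge0}e^j(\inte N)$. It does not depend on $N$, and $e(R)=R$.

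Let $f_\lambda$, $\lambda\in[0,1]$, be embeddings of $M$ with $f_\lambda(x)$ jointly continuous. We say that $K$ \emph{undergoes a Hopf bifurcation} if it is an attractor of $f_0$ and a repeller of $f_\lambda$, with basin of repulsion $R_\lambda$, for every $\lambda>0$. Choose a trapping region $P$ of $K$ for $f_0$, and $\lambda_0>0$ such that $f_\lambda(P)\subseteq\inte P$ for $\lambda\le\lambda_0$. For $0<\lambda\le\lambda_0$ the \emph{expelled attractor} is the compact set
\[
A_\lambda=\Big(\bigcap_{j\ge0}f_\lambda^j(P)\Big)\setminus R_\lambda\subseteq P\setminus K .
\]
Since $f_\lambda$ is injective, it maps $A_\lambda$ homeomorphically onto itself.

The basin of attraction $\mathcal A=\bigcup_{j\ge0}f_0^{-j}(\inte P)$ is open in $M$. Its \emph{completion} $\hat{\mathcal A}$ is the direct limit of the sequence $\mathcal A\to\mathcal A\to\cdots$ in which every arrow is the open embedding $f_0$. Thus $\hat{\mathcal A}$ is a manifold that contains $\mathcal A$ as an open subset, $f_0|_{\mathcal A}$ extends to a homeomorphism $f$ of $\hat{\mathcal A}$, and $\hat{\mathcal A}$ is the increasing union of the open sets $f^{-j}(\mathcal A)$. If $f_0$ is onto, then $\hat{\mathcal A}=\mathcal A$. We write
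\[
W=\hat{\mathcal A}\setminus K,\qquad P_j=f^j(P)\quad(j\in\mathbb Z).
\]
The compact sets $P_j$ satisfy
\begin{equation}\label{eq:nested}
P_{j+1}\subseteq\inte P_j,\qquad \bigcup_jP_j=\hat{\mathcal A},\qquad\bigcap_jP_j=K .
\end{equation}

\begin{remark}\label{rem:flat}
Extend the family to $\lambda\in\mathbb R$, constantly on either side of $[0,1]$. By invariance of domain, $(x,\lambda)\mapsto(f_\lambda(x),\lambda)$ is an open embedding of $M\times\mathbb R$. Hence $f_\lambda^{-1}(x)$ is jointly continuous where it is defined. Moreover, if $U$ is an open neighbourhood of $K$ in $M$, then by compactness of $[0,1]$ so is
\[
U^\flat=\bigcap_{\lambda\in[0,1]}f_\lambda(U).
\]
\end{remark}

\section{Deforming the completed basin of attraction}\label{sec:deform}

Suppose that $K$ undergoes a Hopf bifurcation and fix $0<\lambda\le\lambda_0$. We rescale the parameter so that $\lambda=1$ and write $A=A_1$. Then $f_t(P)\subseteq\inte P$ and $f_t(K)=K$ for all $t\in[0,1]$, and $K$ is a repeller of $f_1$.

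A \emph{deformation} of a space $Y$ is a homotopy $h_t:Y\to Y$ with $h_0={\rm id}$. It deforms $Y$ \emph{into} $C$ if $h_1(Y)\subseteq C$. A set $Z$ \emph{attracts} $C$ under a map $g$ if each neighbourhood of $Z$ contains $g^m(C)$ for all large $m$.

\begin{proposition}\label{prop:deform}
In this setting:
\begin{itemize}
\item[(i)] For every neighbourhood $V$ of $K$ there is a deformation $q_t$ of $\hat{\mathcal A}$ into $V$ that is stationary near $K$ and satisfies $q_t(W)\subseteq W$.
\item[(ii)] There is a map $g:W\to W$, homotopic to $f|_W$ and equal to $f_1$ on $P\setminus K$, under which $A$ attracts every compact subset of $W$.
\item[(iii)] $W$ can be deformed into a compact subset of $W$.
\end{itemize}
\end{proposition}

Both deformations come from the following observation.

\begin{lemma}\label{lem:limit}
Let $T$ be a homeomorphism of a space $Y$, and let $U$ be an open set with $T(U)\subseteq U$ and $Y=\bigcup_{j\ge0}T^{-j}(U)$. Let $\phi_t:Y\to Y$ be a homotopy such that $\phi_0=T^{-1}$, and $\phi_t=T^{-1}$ on $U$ for all $t$. Then
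\[
r_t(x)=\phi_t^{\,j}\,T^j(x),\qquad\text{for any $j\ge0$ with }T^j(x)\in U,
\]
defines a deformation of $Y$ that is stationary on $U$.
\end{lemma}

\begin{proof}
If $T^j(x)\in U$ then $T^{j+1}(x)\in U$, so $\phi_t^{\,j+1}T^{j+1}(x)=\phi_t^{\,j}T^j(x)$. Hence $r_t(x)$ does not depend on $j$. It is jointly continuous because a single $j$ serves on each open set $T^{-j}(U)$. Clearly $r_0={\rm id}$, and on $U$ we may take $j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
(i) Put $O=(\inte P)^\flat$, an open neighbourhood of $K$ contained in $P$. Choose a repelling neighbourhood $N\subseteq O\cap V$ of $K$ for $f_1$. Let $\eta:\hat{\mathcal A}\to[0,1]$ be continuous, with compact support in $O\setminus K$, and equal to $1$ on the compact set $N\setminus(\inte N)^\flat$. By Remark~\ref{rem:flat},
\[
\psi_t(x)=\begin{cases}f_{t\eta(x)}^{-1}(x)&\text{if }x\in O,\\ f^{-1}(x)&\text{if }x\notin\supp\eta\end{cases}
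\]
is a homotopy of maps $\hat{\mathcal A}\to\hat{\mathcal A}$. It starts at $f^{-1}$, and $\psi_t(W)\subseteq W$ because every $f_s$ preserves $K$.

We have $\psi_1(N)\subseteq N$. Indeed, if $x\in(\inte N)^\flat$ then $f_s^{-1}(x)\in N$ for every $s$, and at the other points of $N$ we have $\psi_1(x)=f_1^{-1}(x)\in N$.

Choose $k$ so large that $P_k\subseteq N\setminus\supp\eta$. Lemma~\ref{lem:limit}, with $T=f$, $U=\inte P_k$ and $\phi_t=\psi_t$, gives a deformation $q_t=\psi_t^{\,j}f^j$ of $\hat{\mathcal A}$. It is stationary on $U$ and maps $W$ into $W$. Finally $q_1(x)\in\psi_1^{\,j}(N)\subseteq N$ for every $x$.

\smallskip
(ii) We keep $N$ and $q_t$ from (i), for instance with $V=P$. The set
\[
E=\{x\in M: f_s(x)\in\inte P\text{ for all }s\in[0,1]\}
\]
is open, and $P\subseteq E\subseteq\mathcal A\cap P_{-1}$. Let $\theta:\hat{\mathcal A}\to[0,1]$ be continuous, with compact support in $E$, and equal to $1$ on $P$. Define a homotopy of maps $\hat{\mathcal A}\to\hat{\mathcal A}$ by
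\[
g_t(x)=\begin{cases}f_{t\theta(x)}(x)&\text{if }x\in E,\\ f(x)&\text{if }x\notin\supp\theta,\end{cases}
\]
and put $g=g_1$. Then $g_0=f$, $g_t=f$ outside $P_{-1}$, and $g=f_1$ on $P$. Also $g_t(W)\subseteq W$, because each $f_s$ is injective and $f_s(K)=K$. Since $g$ maps $E$ into $P$ and equals $f$ elsewhere, $g(P_{-j})\subseteq P_{-j+1}$ for $j\ge1$. Therefore
\begin{equation}\label{eq:enter}
g^j(P_{-j})\subseteq P\qquad(j\ge0).
\end{equation}

Let $C\subseteq W$ be compact. By \eqref{eq:nested} and \eqref{eq:enter}, some $g^l(C)$ is a compact subset of $P\setminus K$, so it misses a repelling neighbourhood $N'$ of $K$ for $f_1$. Then
\[
g^{l+j}(C)\subseteq f_1^j(P)\setminus f_1^j(\inte N')\qquad(j\ge0).
\]
The sets on the right are compact and decrease to $A$. Hence $A$ attracts $C$.

\smallskip
(iii) We first check that
\begin{equation}\label{eq:barrier}
g(\hat{\mathcal A}\setminus N)\subseteq\hat{\mathcal A}\setminus N .
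\end{equation}
Suppose $g(x)\in N$. Now $g(x)$ is $f(x)$ or some $f_s(x)$, and $N\subseteq O\subseteq f_s(P)$ for every $s$, so $x\in P$ by injectivity. Thus $f_1(x)=g(x)\in N\subseteq f_1(N)$, and $x\in N$.

Apply Lemma~\ref{lem:limit} to $Y=W$, with $T=f^{-1}$, $U=\hat{\mathcal A}\setminus P_{-1}$ and $\phi_t=g_t$. We obtain a deformation $p_t=g_t^{\,j}f^{-j}$ of $W$. If $x\in P\setminus K$ and $j$ is large, then $f^{-j}(x)\in P_{-j}\setminus N$, so $p_1(x)\in P\setminus N$ by \eqref{eq:enter} and \eqref{eq:barrier}. Since $q_1(W)\subseteq P\setminus K$, the composition $p_t\circ q_t$ deforms $W$ into the compact set $P\setminus\inte N\subseteq W$.
\end{proof}

\begin{remark}\label{rem:dominated}
Suppose that a second countable manifold $Y$ can be deformed into a compact set $C$. Realize $Y$ as a retract of an open subset of a Euclidean space \cite[IV.8]{Dold}, and enclose $C$ in a finite polyhedron $\Delta$ inside that open set. Then ${\rm id}_Y$ is homotopic to a composition $Y\to\Delta\to Y$. Consequently $H^*(Y;\mathbb Z)$ is finitely generated, $Y$ has finitely many components, and each of them has a finitely generated fundamental group. By Proposition~\ref{prop:deform} this applies to $\hat{\mathcal A}$ and to $W$.
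\end{remark}

\section{The cohomology and the shape of the expelled attractors}\label{sec:shape}

The next theorem contains Theorems 5.2 and 5.3 of \cite{BSG}.

\begin{theorem}\label{thm:main}
Suppose that $K$ undergoes a Hopf bifurcation in a boundaryless topological manifold $M$, and let $0<\lambda\le\lambda_0$. Then the inclusions $K\subseteq\hat{\mathcal A}$ and $A_\lambda\subseteq\hat{\mathcal A}\setminus K$ are shape equivalences and induce isomorphisms
\[
H^*(\hat{\mathcal A})\cong\check H^*(K),\qquad H^*(\hat{\mathcal A}\setminus K)\cong\check H^*(A_\lambda)
\]
with any coefficients. With integer coefficients all these groups are finitely generated, and only finitely many are nonzero.
\end{theorem}

We need one general lemma, whose proof follows that of the theorem.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a boundaryless manifold that can be deformed into a compact subset, and let $g:Y\to Y$ be a homotopy equivalence. Suppose that $g$ maps a compact set $Z$ homeomorphically onto itself and that $Z$ attracts every compact subset of $Y$. Then $Z\subseteq Y$ is a shape equivalence and induces isomorphisms $H^*(Y)\cong\check H^*(Z)$ with any coefficients.
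\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:nested} and Proposition~\ref{prop:deform}(i) with $V=P$, the lemma applies to $\hat{\mathcal A}$, $f$ and $K$. By parts (ii) and (iii) it applies to $W$, $g$ and $A_\lambda$; note that $g$ is a homotopy equivalence because it is homotopic to the homeomorphism $f|_W$. The last assertion is Remark~\ref{rem:dominated}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
Let $\mathcal H$ denote either a \v{C}ech cohomology group or the set $[\,\cdot\,,Q]$ of homotopy classes of maps into an ANR $Q$. In both cases $\mathcal H$ is a homotopy invariant contravariant functor and $\mathcal H(Z)=\varinjlim\mathcal H(V)$, where $V$ runs over the open neighbourhoods of $Z$. On manifolds \v{C}ech and singular cohomology agree, and a map is a shape equivalence when it induces a bijection on $[\,\cdot\,,Q]$ for every $Q$ (see \cite[Chapter 6]{Spanier} and \cite[Chapter I]{MS}). So it suffices to show that the restriction $\mathcal H(Y)\to\mathcal H(Z)$ is bijective. By hypothesis $g^*$ is a bijection of $\mathcal H(Y)$ and of $\mathcal H(Z)$, and it commutes with restriction.

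Let $h_t$ deform $Y$ into a compact set $C$, enlarged so as to contain $h_t(Z)$ for all $t$. Given $V$, choose $m$ with $g^m(C)\subseteq V$ and put $\rho=g^mh_1:Y\to V$. The homotopy $g^mh_t$ shows that
\[
\rho\simeq g^m\ \text{ in }Y,\qquad\rho|_Z\simeq g^m|_Z\ \text{ in }V .
\]

If $u,u'\in\mathcal H(Y)$ agree on $Z$, they agree on some $V$. Then
\[
(g^m)^*u=\rho^*(u|_V)=\rho^*(u'|_V)=(g^m)^*u',
\]
so $u=u'$. Next, any $z\in\mathcal H(Z)$ is the restriction of some $v\in\mathcal H(V)$. Choose $u\in\mathcal H(Y)$ with $(g^m)^*u=\rho^*v$. Restricting to $Z$ gives $(g^m)^*(u|_Z)=(g^m)^*z$, so $u|_Z=z$.
\end{proof}

By Theorem~\ref{thm:main} and excision, the cohomology sequence of the pair $(\hat{\mathcal A},W)$ becomes
\[
\cdots\to\check H^i(K)\to\check H^i(A_\lambda)\to H^{i+1}(M,M\setminus K)\to\check H^{i+1}(K)\to\cdots,
\]
which is the sequence used for computations in \cite[Section 5]{BSG}. For the following class of compacta the answer is explicit.

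\begin{definition}
A compactum $K\subseteq M$ is a \emph{topological spine} of a compact neighbourhood $L$ if there is a homeomorphism $L\setminus K\cong\fr L\times[0,\infty)$ that sends each point $x$ of the frontier $\fr L$ to $(x,0)$.
\end{definition}

\begin{corollary}\label{cor:spine}
If $K$ undergoes a Hopf bifurcation and is a topological spine of $L$, then $A_\lambda$ has the shape of $\fr L$.
\end{corollary}

\begin{proof}
After removing an initial piece of the collar we may assume $L\subseteq P$. Let $\iota:L\setminus K\to W$ be the inclusion, and let $q_1:W\to L\setminus K$ be given by Proposition~\ref{prop:deform}(i) with $V=L$. Then $\iota q_1\simeq{\rm id}$. Sliding along the collar gives a map $d\simeq{\rm id}$ of $L\setminus K$ whose image is fixed pointwise by $q_1$, so $q_1\iota\simeq q_1\iota d=d\simeq{\rm id}$. Hence $W\simeq L\setminus K\simeq\fr L$, and Theorem~\ref{thm:main} applies.
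\end{proof}

This is the description of $A_\lambda$ in the main theorem of \cite{BSj}, without the rigidity hypothesis made there.

\section{Compacta that admit Hopf bifurcations in $3$-manifolds}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $M$ be an orientable $3$-manifold without boundary. A compactum $K\subseteq M$ undergoes a Hopf bifurcation for some family of embeddings if and only if it is a topological spine.
\end{theorem}

We use two classical theorems. By the work of Moise \cite{Moise} there is no need to distinguish between topological and PL $3$-manifolds. The first is the prime decomposition theorem of Kneser and Milnor \cite[Chapter 3]{Hempel}, in this form: for each closed connected orientable $3$-manifold there is a bound on the number of summands other than $\mathbb S^3$ in its connected sum decompositions. The second is the following.

\begin{theorem}[Stallings \cite{Stallings}]\label{thm:stallings}
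Let $Y$ be a closed, connected, orientable, prime $3$-manifold. Every epimorphism $\pi_1(Y)\to\mathbb Z$ with finitely generated kernel is induced by a fibre bundle projection $Y\to\mathbb R/\mathbb Z$.
\end{theorem}

Stallings assumes that $Y$ is irreducible and that the kernel does not have order two. The statement above follows from his: the only reducible $Y$ as above is $\mathbb S^2\times\mathbb S^1$, where it is clear, and an irreducible orientable $Y$ with infinite fundamental group is aspherical, so that this group is torsion free.

\begin{proof}[Proof of Theorem \ref{thm:three}]
($\Rightarrow$) The manifold $\hat{\mathcal A}$ is orientable, being an increasing union of open copies of $\mathcal A$. By Remark~\ref{rem:dominated}, $W$ has finitely many components, so some power $T=f^k$ with $k\ge1$ preserves each component and its orientation. By \eqref{eq:nested}, every compact subset of $W$ lies in some $P_a\setminus P_b$, and the sets $T^j(D)$ cover $W$, where $D=P_0\setminus\inte P_k$ is compact. Hence $T$ generates a free, properly discontinuous action of $\mathbb Z$ on $W$ with compact quotient.

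Let $W_0$ be a component of $W$. Then $Y=W_0/T$ is a closed, connected, orientable $3$-manifold. The covering $W_0\to Y$ determines an epimorphism $\chi:\pi_1(Y)\to\mathbb Z$ whose kernel $\pi_1(W_0)$ is finitely generated by Remark~\ref{rem:dominated}.

\smallskip
\emph{Claim.} $Y$ is prime.

\emph{Proof of claim.} Let a PL sphere $\Sigma$ split $Y$ into $B_1$ and $B_2$, and denote preimages in $W_0$ by a tilde. The set $\tilde\Sigma$ has infinitely many components, and $H_1(W_0)$ is finitely generated. The Mayer--Vietoris sequence
\[
H_1(W_0)\to H_0(\tilde\Sigma)\to H_0(\tilde B_1)\oplus H_0(\tilde B_2)
\]
shows that one of the $\tilde B_i$, say $\tilde B_1$, has infinitely many components. This means that $\chi$ vanishes on $\pi_1(B_1)$, so $\tilde B_1$ consists of disjoint copies $T^j(B)$ of $B_1$. For large $j$ they lie in $P\subseteq M$. Enclose $P$ in the interior of a compact $3$-submanifold of $M$. Some component of the double of that submanifold contains infinitely many disjoint copies of $B_1$, each with bicollared boundary. By the prime decomposition theorem, the summand of $Y$ obtained by capping off $B_1$ is $\mathbb S^3$. This proves the claim.

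\smallskip
By Theorem~\ref{thm:stallings}, $\chi$ is induced by a bundle $Y\to\mathbb R/\mathbb Z$. This lifts to a bundle $W_0\to\mathbb R$, which is trivial. Doing the same for every component, we identify $W$ with $S\times\mathbb R$, where $S$ is a closed surface and the second coordinate $\tau$ satisfies $\tau\circ T=\tau+1$. After adding a constant to $\tau$ we have $0\le\tau\le c$ on $D$ for some $c$, and so $j\le\tau\le j+c$ on $T^j(D)$. Therefore the closed subset
\[
L=K\cup\big(S\times[c,\infty)\big)
\]
of $\hat{\mathcal A}$ is contained in $P$ and contains $P_{jk}$ for $j\ge c$. It is thus a compact neighbourhood of $K$ in $M$, with frontier $S\times\{c\}$, and $K$ is a topological spine of $L$.

\smallskip
($\Leftarrow$) This direction holds in every dimension. It is an explicit version of the construction in \cite[Proposition 4.3]{BSG}. Write $L\setminus K=F\times(0,1]$, with $\fr L=F\times\{1\}$. The sets $L_c=K\cup(F\times(0,c])$, $0<c<1$, form a basis of compact neighbourhoods of $K$. Fix a metric $d$ on $M$ and let
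\[
\Omega=\{(u,v)\in(0,1)^2: d((x,u),(x,v))<u\text{ for all }x\in F\}.
\]
As $F$ is compact, $\Omega$ is open, and it contains the diagonal of $(0,1)^2$. For $u\in[0,1]$ let $4\delta(u)$ be the distance from $(u,u)$ to $\mathbb R^2\setminus\Omega$ in the maximum norm. Then $\delta$ is $\frac14$-Lipschitz, is at most $\frac18$, and vanishes exactly at $0$ and $1$. Hence, for $\lambda\in[0,1]$,
\[
\alpha_\lambda(u)=u+(\lambda-u)\,\delta(u)
\]
differs from the identity by a $\frac38$-Lipschitz function and is an increasing homeomorphism of $[0,1]$. Moreover $(u,\alpha_\lambda(u))\in\Omega$ for $0<u<1$.

Let $f_\lambda(x,u)=(x,\alpha_\lambda(u))$ on $L\setminus K$, and let $f_\lambda$ be the identity elsewhere. These maps are bijective and fix $\fr L$. They move $(x,u)$ by less than $u$, so the family is jointly continuous at $K$ too. Since $\alpha_0(u)<u$ on $(0,1)$, the set $K$ is an attractor of $f_0$ with trapping region $L_{1/2}$. For $\lambda>0$ we have $\alpha_\lambda(u)>u$ on $(0,\lambda)$, so $K$ is a repeller of $f_\lambda$ with repelling neighbourhood $L_{\lambda/2}$.
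\end{proof}

\begin{remark}
Together with Corollary~\ref{cor:spine}, the proof shows that in an orientable $3$-manifold the expelled attractors have the shape of the closed orientable surface $S$, which may be disconnected. We do not settle whether $K$ must be a topological spine in higher dimensions, a question raised in \cite[Section 6]{BSG}.
\end{remark}

\end{document}
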